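\documentclass[a4paper,12pt,twoside,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\BB}{{\mathbf B}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\ph}{\varphi}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\title{The optimal form of the local $abc$ theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dyakonov's local $abc$ theorems compare the zeros of analytic functions
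$f_0,\dots,f_n$ and of their sum, counted with and without multiplicities, in
terms of certain norms of the Wronskian. We find the best possible bounds in terms
of the same data. When there are finitely many zeros, the oscillation of the
Wronskian's modulus, which was a factor in the earlier estimates, either
disappears or improves the bound. When there are infinitely many, and their size
is measured in the Dirichlet-type space $\cD_\al$, $0<\al<1$, we determine the
exact extremal function. Here the factor $n$ is replaced by an explicit constant
of order $n^{\max\{\al,1-\al\}}$, with an extra logarithm at $\al=1/2$. A sharp
inequality of Minkowski type covers the range $1\le\al\le2$.
\end{abstract}

\maketitle

\section{Introduction}

For a function $f$ analytic on a domain $\Om\subset\C$, let $\ord_af$ be its order
of vanishing at $a$, and let $N_\Om(f)=\sum_{a\in\Om}\ord_af$. The subject of this
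paper goes back to a theorem of Stothers \cite{St} and Mason \cite{M}.

\begin{tha}
If $a+b=c$, where $a$, $b$, $c$ are coprime polynomials and not all constant, then
each of them has degree smaller than the number of distinct zeros of $abc$.
\end{tha}

Longer sums were treated by Brownawell and Masser \cite{BM}, and entire functions
by Gundersen and Hayman \cite{GH}. Dyakonov \cite{D1,D2,D3} found versions for a
bounded simply connected domain $\Om$, which give back Theorem A as the domain
expands. To state them we fix some notation.

Let $n\ge1$. By a \emph{system} on $\Om$ we mean functions $f_0,\dots,f_n$,
analytic on $\Om$, whose Wronskian
$$W=W(f_0,\dots,f_n):=\det\big(f_j^{(k)}\big)_{j,k=0}^n$$
is not identically zero. We always put
$$f_{n+1}:=f_0+\dots+f_n,\qquad m(a):=\max_{0\le j\le n+1}\ord_af_j .$$
Let $\BB$ be the Blaschke product with $\ord_a\BB=m(a)$ for all $a\in\Om$, and let
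$\cB$ be the Blaschke product with the same zeros, all made simple. (Blaschke
products are carried from the unit disk $\D$ to $\Om$ by a Riemann map.) Thus $\BB$
is the least common multiple of the Blaschke products of $f_0,\dots,f_{n+1}$, and
$\cB$ is its radical. With the measures $dA/\pi$ on $\Om$ and $ds/(2\pi)$ on
$\partial\Om$, and with $\|\cdot\|_\infty$ denoting the norm of
$L^\infty(\partial\Om)$, set
\begin{equation}\label{eq:lkm}
\begin{gathered}
\la:=\|W'\|_{L^2(\Om)}\|1/W\|_\infty,\qquad
\kappa:=\|W'\|_{L^1(\partial\Om)}\|1/W\|_\infty,\\
\mu:=\|W\|_\infty\|1/W\|_\infty .
\end{gathered}
\end{equation}
For $\al>0$, the space $\cD_\al$ consists of the analytic functions on $\D$ with
$$\|f\|_{\cD_\al}^2:=\sum_{k\ge1}k^\al|\widehat f(k)|^2<\infty .$$
When $\Om=\D$, we write $\T=\partial\D$ and
$\la_\al:=\|W\|_{\cD_\al}\|1/W\|_\infty$. Note that $\la_1=\la$, and that
$\|B\|^2_{\cD_1}=N_\D(B)$ for a Blaschke product $B$. Theorems 2.1, 2.2 and 4.1 of
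\cite{D1} can now be summarized.

\begin{thb}
{\rm(a)} Let $\Om$ be bounded by a rectifiable Jordan curve. If the $f_j$ are
analytic on $\clos\Om$ and $W$ has no zeros on $\partial\Om$, then
\begin{equation}\label{eq:oldfin}
N_\Om(\BB)\le\la^2+n\mu^2N_\Om(\cB)\qquad\text{and}\qquad
N_\Om(\BB)\le\kappa+n\mu N_\Om(\cB).
\end{equation}
{\rm(b)} Let $\Om=\D$ and $0<\al<1$. If $f_j^{(n)}\in\cD_\al\cap H^\infty$ for all
$j$ and $1/W\in L^\infty(\T)$, then, for some $c_\al>0$ depending only on $\al$,
\begin{equation}\label{eq:oldinf}
c_\al\|\BB\|^2_{\cD_\al}\le\la_\al^2+n\mu^2\|\cB\|^2_{\cD_\al}.
\end{equation}
\end{thb}

Estimates of the same shape for Garsia-type norms were added in \cite{D4}. We know
of no later improvement. Equality is possible in \eqref{eq:oldfin}, but the
examples in \cite{D1} all have $\mu=1$ and $N_\Om(\cB)=1$. Our aim is to find the
best bound for all values of the data.

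First we consider finite zero sets. We replace \eqref{eq:oldfin} by
\begin{equation}\label{eq:newfin}
N_\Om(\BB)\le\min\{\la^2,\ \kappa-\sigma(\mu)\}+nN_\Om(\cB),
\end{equation}
where
$$\sigma(\mu):=\frac1\pi\int_1^\mu\sqrt{1-r^{-2}}\,dr
=\frac1\pi\Big(\sqrt{\mu^2-1}-\arccos\frac1\mu\Big)\ge0 .$$
The proof of this inequality is short. We then show that both bounds in it are
optimal for every domain, every $\mu$ and every number of distinct zeros. These
results are stated in Section 2 and proved in Section 3.

Next we allow infinitely many zeros. In Section 4 we replace \eqref{eq:oldinf} by
\begin{equation}\label{eq:newinf}
\|\BB\|^2_{\cD_\al}\le\la_\al^2+C_n(\al)\|\cB\|^2_{\cD_\al},\qquad0<\al\le1,
\end{equation}
with explicit constants $C_n(\al)$. We have $C_n(1)=n$, while $C_n(\al)=o(n)$ for
$\al<1$. For $\al<1$, the right-hand side of \eqref{eq:newinf} is the exact
supremum of the left-hand side, whatever values of $\la_\al\ge0$ and
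$\|\cB\|_{\cD_\al}>0$ are prescribed. Section 5 deals with $1\le\al\le2$. No
boundary smoothness of the individual functions $f_j$ is assumed in any of these
estimates.

The algebraic input is the classical fact, also used in \cite{D1}, that a zero of
high order of some $f_j$ is inherited by $W$. We add three things to it: a
construction of systems with prescribed zeros and prescribed Wronskian; a sharp
inequality for powers of an inner function, which comes from the Schwarz--Pick
lemma and a three-term recurrence; and, for $\al>1$, a subadditivity property of
finite Blaschke products.

One question is left open. The inequality of Section 5 is false for $2<\al<3$, and
we do not know what the optimal statement is when $\al>2$.

\section{Finite zero sets: results and discussion}

In this section and the next, $\Om$ is a bounded Jordan domain. If $W$ is
continuous on $\clos\Om$, we interpret $\|W'\|_{L^1(\partial\Om)}$ in
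\eqref{eq:lkm} as $(2\pi)^{-1}$ times the length of the closed path
$W|_{\partial\Om}$. This agrees with the usual meaning in the setting of Theorem
B, and it makes rectifiability of $\partial\Om$ unnecessary. The values
$\la=\infty$ and $\kappa=\infty$ are allowed.

\begin{thm}\label{thm:fin}
Let $f_0,\dots,f_n$ be a system on $\Om$ such that $f_0f_1\cdots f_{n+1}$ has
finitely many zeros. Then
\begin{equation}\label{eq:count}
N_\Om(\BB)\le N_\Om(W)+nN_\Om(\cB).
\end{equation}
If $W$ extends continuously to $\clos\Om$ and has no zeros on $\partial\Om$, then
\begin{equation}\label{eq:NW}
N_\Om(W)\le\min\{\la^2,\ \kappa-\sigma(\mu)\},
\end{equation}
and so \eqref{eq:newfin} holds.
\end{thm}

Since $\sigma(\mu)\sim\mu/\pi$ as $\mu\to\infty$, a large value of $\mu$ improves
the estimate in terms of $\kappa$, whereas it weakens both estimates in
\eqref{eq:oldfin}.

The next result is a converse. It shows that the equation
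$f_0+\dots+f_n=f_{n+1}$ places no restriction on the finite product $\BB$, and that
$W$ can be any function having just the zeros which $\BB$ forces on it.

\begin{thm}\label{thm:real}
Let $B$ be a finite Blaschke product on $\Om$, and let $U$ be analytic on $\Om$
with
$$\ord_aU=\max\{\ord_aB-n,\,0\}\qquad\text{for all }a\in\Om .$$
Then there is a system on $\Om$ with $W=U$ such that $f_n$ has the same zeros as
$B$, with the same multiplicities, while $f_0,\dots,f_{n-1}$ and $f_{n+1}$ have no
zeros. In particular, $\BB=B$. If $U$ is analytic on $\clos\Om$ and has no zeros
on $\partial\Om$, the $f_j$ can be taken analytic on $\clos\Om$.
\end{thm}

Thus equality occurs in \eqref{eq:count} for every finite configuration of zeros
with multiplicities at least $n$. We deduce that the dependence on $\mu$ in
\eqref{eq:newfin} is exactly right.

\begin{thm}\label{thm:opt}
Fix $\Om$, integers $n,k,l\ge1$ and a number $\mu_0\ge1$. Consider all systems that
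satisfy the hypotheses of Theorem \ref{thm:fin}, including the one on $W$, and have
$$N_\Om(\cB)=l,\qquad N_\Om(\BB)=k+nl,\qquad\mu=\mu_0 .$$
Over these systems, the infimum of $\la^2$ is $k$ and the minimum of $\kappa$ is
$k+\sigma(\mu_0)$.
\end{thm}

One may also ask whether the norm $\|1/W\|_\infty$ can be weakened. Within the
$L^p$ scale it cannot.

\medskip
\noindent\textbf{Example 1.} Here and below,
$$b_r(z):=\frac{z-r}{1-rz},\qquad0\le r<1 .$$
Let $\Om=\D$ and $1\le p<\infty$. Put $g(z)=(1-rz)^{1/(2p)}$ and $U=gb_a^k$, where
$a,r\in(0,1)$. The norms $\|g\|_\infty$, $\|1/g\|_{L^p(\T)}$ and
$\|g'\|_{L^1(\T)}$ do not exceed their values at $r=1$, which are finite. Also,
$$\|U'\|_{L^1(\T)}\le\|g'\|_{L^1(\T)}+k\|gb_a'\|_{L^1(\T)} .$$
Since $|b_a'|$ is the Poisson kernel at $a$, the last term tends to
$k(1-r)^{1/(2p)}$ as $a\to1$. We can make it smaller than $1$ by choosing first
$r$ and then $a$. Moreover,
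$$\|U'\|^2_{L^2(\D)}=\frac1{2\pi}\int_\T\overline{U(\ze)}\,\ze U'(\ze)\,|d\ze|
\le\|U\|_\infty\|U'\|_{L^1(\T)} .$$
Theorem \ref{thm:real} gives a system with $W=U$ and $\BB=b_a^{k+n}$. For it,
$N_\D(\cB)=1$ and $N_\D(\BB)=k+n$. Yet the three quantities in \eqref{eq:lkm} stay
bounded as $k\to\infty$ if $\|1/W\|_\infty$ is replaced by $\|1/W\|_{L^p(\T)}$.

\section{Finite zero sets: proofs}

We begin with the classical observation mentioned in the introduction.

\begin{lem}\label{lem:div}
For every system and every $a\in\Om$,
$$m(a)\le\ord_aW+n\min\{m(a),1\}.$$
\end{lem}

\begin{proof}
We may assume $m(a)>n$. Choose $j$ with $\ord_af_j=m(a)$. Then $W$ is the
determinant of an analytic matrix having $(f_j,f_j',\dots,f_j^{(n)})^T$ as a
column; for $j=n+1$, add all the other columns to the first one. Each entry of this
column vanishes at $a$ to order at least $m(a)-n$, and hence so does $W$.
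\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fin}]
Summing the inequality of Lemma \ref{lem:div} over $a$ gives \eqref{eq:count}. To
prove \eqref{eq:NW}, we normalize $W$ so that $\min_{\partial\Om}|W|=1$, and we put
$k=N_\Om(W)$. By the argument principle, the path $W|_{\partial\Om}$ winds $k$
times around each point of $\D$. So $W$ takes each value $w\in\D$ exactly $k$
times in $\Om$, and the area formula yields
$$\la^2=\frac1\pi\int_\Om|W'|^2\,dA\ge k .$$

Now suppose the path has finite length $\ell=2\pi\kappa$. We may assume $\ell>0$.
Parametrize the path by arc length as $r(s)e^{i\phi(s)}$, $0\le s\le\ell$. The
functions $r$ and $\phi$ are Lipschitz, $r$ has range $[1,\mu]$, and
$\phi(\ell)-\phi(0)=2\pi k$. Almost everywhere, $r'^2+(r\phi')^2=1$. Taking the
scalar product of $(|r'|,r\phi')$ with the unit vector $(\sqrt{1-r^{-2}},r^{-1})$,
we get
$$\sqrt{1-r^{-2}}\,|r'|+\phi'\le1 .$$
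The path is closed, so $r$ travels from $1$ to $\mu$ and back. Integration
therefore gives $2\pi\sigma(\mu)+2\pi k\le2\pi\kappa$.
\end{proof}

The next proof uses interpolation to cancel the poles of a logarithmic derivative.
This device is familiar from the construction of linear differential equations
whose solutions have prescribed zeros; compare \cite{Se}.

\begin{proof}[Proof of Theorem \ref{thm:real}]
Let $P_0$ be the monic polynomial with the same zeros as $B$, multiplicities
included, and write $D=d/dz$. We construct entire functions $q_j$ and $P_j$,
$1\le j\le n$, such that
\begin{equation}\label{eq:Pj}
P_j=(D-q_j)P_{j-1},\qquad\ord_aP_j=\max\{\ord_aP_0-j,\,0\}\quad(a\in\C).
\end{equation}
Suppose $P_{j-1}$ is given. Let $Q$ be the monic polynomial with the same zeros as
$P_{j-1}$, all simple. Choose a polynomial $h$ such that
$e^{h(a)}=Q'(a)\ord_aP_{j-1}$ at each zero $a$ of $Q$. (If there are no zeros,
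take $Q=1$ and $h=0$.) The residues of
$$q_j:=\frac{P_{j-1}'}{P_{j-1}}-\frac{e^h}Q$$
cancel, so $q_j$ is entire. The function $P_j:=(D-q_j)P_{j-1}=e^hP_{j-1}/Q$ then
satisfies \eqref{eq:Pj}.

The operator $L=(D-q_n)\cdots(D-q_1)$ is monic of order $n$, has entire
coefficients, and satisfies $LP_0=P_n$. Its kernel has a basis of entire functions
$g_0,\dots,g_{n-1}$, and we may take $g_0(z)=\exp\int_0^zq_1$. For $\eps>0$, put
$$h_0=g_0,\qquad h_j=g_0+\eps g_j\quad(1\le j\le n-1),\qquad h_n=\eps P_0 .$$
Since $|g_0|$ is bounded away from zero on $\clos\Om$, we can fix $\eps$ so small
that $h_0,\dots,h_{n-1}$ and $h_0+\dots+h_n=ng_0+O(\eps)$ have no zeros there.

The functions $h_0,\dots,h_{n-1}$ form a basis of the kernel of $L$. Their
Wronskian $V$ has no zeros in $\C$, by Abel's formula. Furthermore,
$$W(h_0,\dots,h_{n-1},y)=V\cdot Ly,$$
because the two sides are operators of order $n$ with the same leading coefficient
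and the same $n$-dimensional kernel. Hence $W_0:=W(h_0,\dots,h_n)=\eps VP_n$. By
\eqref{eq:Pj}, the quotient $U/W_0$ is analytic and zero-free on $\Om$, so it
equals $u^{n+1}$ for some analytic $u$. The functions $f_j=uh_j$ have the required
zeros, and their Wronskian is $u^{n+1}W_0=U$.

Under the additional hypothesis, $U/W_0$ is analytic and zero-free on a simply
connected neighborhood of $\clos\Om$, and then so is $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
The lower bounds come from Theorem \ref{thm:fin}. For the converse, let $\rho$ be
a piecewise smooth continuous function on $[0,2\pi k]$ with range $[1,\mu_0]$ and
with $\rho(0)=\rho(2\pi k)=1$. Let $g$ map $\Om$ conformally onto the Jordan domain
$$G=\{re^{i\phi}:\ 0\le r<\rho(k\phi)^{1/k},\ 0\le\phi\le2\pi\},$$
and put $U=g^k$. Then $U$ has a single zero $a_1$, of order $k$. By
Carath\'eodory's theorem, $U$ is continuous on $\clos\Om$, and $U|_{\partial\Om}$
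is a reparametrization of the path $\rho(s)e^{is}$, $0\le s\le2\pi k$.

Choose further distinct points $a_2,\dots,a_l\in\Om$. Apply Theorem \ref{thm:real}
to the product $B$ having order $k+n$ at $a_1$ and order $n$ at $a_2,\dots,a_l$.
The resulting system has the prescribed values of $N_\Om(\cB)$, $N_\Om(\BB)$ and
$\mu$. In addition,
$$\la^2=\frac1\pi\int_Gk^2|w|^{2k-2}dA(w)=\frac1{2\pi}\int_0^{2\pi k}\rho^2\,ds,
\qquad\kappa=\frac1{2\pi}\int_0^{2\pi k}\sqrt{\rho^2+\rho'^2}\,ds .$$
Taking $\rho=1$ outside a short interval brings $\la^2$ arbitrarily close to $k$.
For $\kappa$, let $s_0=\arccos(1/\mu_0)$. Take $\rho(s)=\sec s$ on $[0,s_0]$,
$\rho(s)=\sec(2s_0-s)$ on $[s_0,2s_0]$, and $\rho=1$ elsewhere. Then
$2\pi\kappa=2\tan s_0+2\pi k-2s_0$, that is, $\kappa=k+\sigma(\mu_0)$.
\end{proof}

On the disk we may replace $U(z)$ by $U(rz)$ and let $r\to1$. The same extremal
values are then approached, with $\mu\to\mu_0$, by systems analytic on $\clos\D$.

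\section{Infinite zero sets}

From now on $\Om=\D$. We call a system \emph{admissible} if the zeros of $W$
(with multiplicities) and the distinct zeros of $f_0f_1\cdots f_{n+1}$ satisfy the
Blaschke condition. We then write $B_W$ for the Blaschke product formed with the
zeros of $W$. By Lemma \ref{lem:div}, the product $\BB$ exists and
\begin{equation}\label{eq:divides}
\BB\ \text{ divides }\ B_W\cB^n .
\end{equation}
The condition on $W$ is automatic if $W\in\cD_\al$, since $\cD_\al\subset H^2$.
For basic facts on Hardy spaces we refer to \cite{G}.

For $0<\al\le1$, define
\begin{equation}\label{eq:Cn}
C_n(\al):=\sum_{j=0}^{n-1}\binom{j-\al}{j}^2\binom{n-1-j+\al}{n-1-j}.
\end{equation}
Thus $C_1(\al)=1$, $C_2(\al)=2-\al(1-\al)$ and $C_n(1)=n$.

\begin{thm}\label{thm:inf}
Let $0<\al\le1$. Every admissible system satisfies
\begin{equation}\label{eq:intr}
\|\BB\|^2_{\cD_\al}\le\|B_W\|^2_{\cD_\al}+C_n(\al)\|\cB\|^2_{\cD_\al}.
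\end{equation}
If $W\in\cD_\al$ and $1/W\in L^\infty(\T)$, then $\|B_W\|_{\cD_\al}\le\la_\al$,
and so \eqref{eq:newinf} holds.
\end{thm}

The case $\al=1$ gives $N_\D(\BB)\le\la^2+nN_\D(\cB)$ without any continuity of
$W$ on $\T$. For $\al<1$, no smaller function of $\la_\al$ and $\|\cB\|_{\cD_\al}$
can stand on the right of \eqref{eq:newinf}.

\begin{thm}\label{thm:exact}
Let $0<\al<1$, $x\ge0$ and $y>0$. The supremum of $\|\BB\|^2_{\cD_\al}$ over all
admissible systems with $\la_\al^2=x$ and $\|\cB\|^2_{\cD_\al}=y$ equals
$x+C_n(\al)y$. It is unchanged if we require the $f_j$ to be analytic on
$\clos\D$, their zero sets in $\D$ to be pairwise disjoint, and $\mu=1$.
\end{thm}

Both theorems rest on the following inequality.

\begin{prop}\label{prop:power}
Let $0<\al<1$. For every inner function $\theta$,
\begin{equation}\label{eq:power}
\|\theta^n\|^2_{\cD_\al}\le C_n(\al)\|\theta\|^2_{\cD_\al}.
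\end{equation}
The constant is best possible, since
$\|b_r^n\|^2_{\cD_\al}/\|b_r\|^2_{\cD_\al}\to C_n(\al)$ as $r\to1$.
\end{prop}

For $1/2<\al<1$, growth of order $n^\al$ is suggested by Ahern's theorem \cite{A}
that an inner function lies in $\cD_\al$ if and only if its derivative lies in
$H^\al$. We have not found the sharp inequality in the literature. The next lemma
gives the size of the constant for all $\al$.

\begin{lem}\label{lem:Cn}
Let $0<\al<1$, $\gamma=\al(1-\al)$, $C_0=0$ and $C_k=C_k(\al)$. Then
\begin{equation}\label{eq:rec}
C_{k+1}=\Big(2-\frac\gamma{k^2}\Big)C_k-C_{k-1},\qquad k\ge1 .
\end{equation}
Moreover, $C_n(\al)=C_n(1-\al)$, and $0<C_n(\al)<n$ for $n\ge2$. As $n\to\infty$,
$$C_n(\al)\sim\frac{\Gamma(2\beta-1)}{\Gamma(\beta)^2\,\Gamma(1+\beta)}\,n^\beta
\quad\text{if }\ \beta:=\max\{\al,1-\al\}>\tfrac12,$$
while $C_n(1/2)\sim2\pi^{-3/2}\sqrt n\log n$.
\end{lem}

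\begin{proof}
Let $\omega$ denote normalized arc length on $\T$, and put
$$\Phi(x)=(1-x)^{1-\al}\sum_{j\ge0}\binom{j-\al}j^2x^j .$$
By \eqref{eq:Cn}, $\sum_kC_kx^k=x(1-x)^{-2}\Phi(x)$, so that
$$\Phi(x)=1+\sum_{k\ge1}(C_{k+1}-2C_k+C_{k-1})x^k .$$
By Parseval's identity, $\Phi(|w|^2)=\int_\T P_\ze(w)^{1-\al}d\omega(\ze)$, where
$P_\ze(w)=(1-|w|^2)/|\ze-w|^2$. The function $P_\ze$ is harmonic and
$|\nabla P_\ze|=2P_\ze/(1-|w|^2)$. Hence
$\Delta P_\ze^{1-\al}=-4\gamma P_\ze^{1-\al}/(1-|w|^2)^2$. Integrating in $\ze$,
we obtain
$$x\,(x\Phi')'=-\gamma\,\frac{x\,\Phi(x)}{(1-x)^2},$$
and a comparison of coefficients gives \eqref{eq:rec}.

The symmetry in $\al$ follows from \eqref{eq:rec}, and positivity follows from
\eqref{eq:Cn}. The sequence $(C_k)$ is therefore strictly concave, whence $C_n<n$
for $n\ge2$.

For the asymptotics we may assume $\al\ge1/2$. The numbers $\binom{k+\al}k$
increase with $k$ and are asymptotic to $k^\al/\Gamma(1+\al)$. If $\al>1/2$, apply
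dominated convergence in \eqref{eq:Cn}, together with Gauss's sum
$\sum_j\binom{j-\al}j^2=\Gamma(2\al-1)/\Gamma(\al)^2$. If $\al=1/2$, then
$\binom{j-\al}j^2\sim1/(\pi j)$. The terms with $j\le n/\log n$ give the stated
main term, and the others contribute $O(\sqrt n\log\log n)$.
\end{proof}

We shall use exact forms of two familiar integral expressions for the
$\cD_\al$-norm; compare \cite{A,D5}. Let $0<\al<1$. Write $z=e^{-t/2}\ze$ with
$t>0$ and $\ze\in\T$, and define an infinite measure on $\D$ by
$$d\nu(z)=\frac\al{\Gamma(1-\al)}\,\frac{dt}{t^{1+\al}}\,d\omega(\ze).$$
If $\mathcal P$ denotes the Poisson integral and $f\in H^2$, then
\begin{equation}\label{eq:two}
\|f\|^2_{\cD_\al}=\int_\D\big(\mathcal P(|f|^2)-|f|^2\big)\,d\nu
=\frac1\gamma\int_\D t^2|zf'(z)|^2\,d\nu .
\end{equation}
Indeed, the means of the two integrands over $\ze$ are
$\sum_k(1-e^{-kt})|\widehat f(k)|^2$ and $\sum_kk^2t^2e^{-kt}|\widehat f(k)|^2$,
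and these can be integrated in $t$ term by term. For an inner function $\theta$,
the first formula becomes
\begin{equation}\label{eq:inner}
\|\theta\|^2_{\cD_\al}=\int_\D(1-|\theta|^2)\,d\nu .
\end{equation}
Consequently, for inner functions $\theta_1$ and $\theta_2$,
\begin{equation}\label{eq:sub}
\|\theta_1\|^2_{\cD_\al}\le\|\theta_1\theta_2\|^2_{\cD_\al}
\le\|\theta_1\|^2_{\cD_\al}+\|\theta_2\|^2_{\cD_\al}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:power}]
Put $F_k=\|\theta^k\|^2_{\cD_\al}$, so that $F_0=0$. We may assume $F_1<\infty$.
Then every $F_k$ is finite, by \eqref{eq:sub}. For $k\ge1$, formula
\eqref{eq:inner} and the second formula in \eqref{eq:two} give
\begin{align*}
2F_k-F_{k-1}-F_{k+1}&=\int_\D|\theta|^{2k-2}(1-|\theta|^2)^2\,d\nu,\\
\frac\gamma{k^2}F_k&=\int_\D|\theta|^{2k-2}\,t^2|z\theta'|^2\,d\nu .
\end{align*}
By the Schwarz--Pick lemma,
\begin{equation}\label{eq:SP}
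t|z\theta'(z)|\le\frac{t|z|}{1-|z|^2}\,(1-|\theta(z)|^2)
=\frac t{2\sinh(t/2)}\,(1-|\theta(z)|^2)\le1-|\theta(z)|^2 .
\end{equation}
Subtracting the two identities, we find that
$$R_k:=\Big(2-\frac\gamma{k^2}\Big)F_k-F_{k-1}-F_{k+1}\ge0 .$$
Let $E_k=C_{k+1}F_k-C_kF_{k+1}$. Then $E_0=0$, and $E_k-E_{k-1}=C_kR_k$ by
\eqref{eq:rec}. Hence
\begin{equation}\label{eq:tele}
\frac{F_k}{C_k}-\frac{F_{k+1}}{C_{k+1}}
=\frac1{C_kC_{k+1}}\sum_{j=1}^kC_jR_j\ge0,\qquad k\ge1 .
\end{equation}
It follows that $F_n/C_n\le F_1/C_1=F_1$, which is \eqref{eq:power}.

Now take $\theta=b_r$. The first inequality in \eqref{eq:SP} is then an equality.
Also, the mean of $1-|b_r|^2$ over any circle centered at $0$ is at most $1-r^2$,
because $|b_r|^2$ is subharmonic. Therefore
$$R_j\le(1-r^2)\int_\D\Big(1-\frac{t^2}{4\sinh^2(t/2)}\Big)d\nu .$$
This integral is finite, its integrand being $O(\min\{t^2,1\})$. On the other hand,
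\begin{equation}\label{eq:br}
\|b_r\|^2_{\cD_\al}=(1-r^2)^2\sum_{k\ge1}k^\al r^{2k-2}
\sim\Gamma(1+\al)(1-r^2)^{1-\al},\qquad r\to1 .
\end{equation}
Thus $R_j=o(F_1)$ for each $j$, and \eqref{eq:tele} shows that $F_n/F_1\to C_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
Let $\al<1$. By \eqref{eq:divides} and \eqref{eq:sub},
$$\|\BB\|^2_{\cD_\al}\le\|B_W\cB^n\|^2_{\cD_\al}
\le\|B_W\|^2_{\cD_\al}+\|\cB^n\|^2_{\cD_\al},$$
and \eqref{eq:intr} follows from Proposition \ref{prop:power}.

For the second assertion, we separate the inner and outer factors as in \cite{D4}.
Write $W=IO$ with $I$ inner and $O$ outer. On $\D$ we have
$|O|\ge\|1/W\|_\infty^{-1}$, $|I|\le|B_W|$, and
$\mathcal P(|W|^2)=\mathcal P(|O|^2)\ge|O|^2$. Hence
\begin{equation}\label{eq:point}
\mathcal P(|W|^2)-|W|^2\ge|O|^2(1-|I|^2)\ge\|1/W\|_\infty^{-2}(1-|B_W|^2).
\end{equation}
Integration against $\nu$ gives $\|B_W\|_{\cD_\al}\le\la_\al$.

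The case $\al=1$ follows by monotone convergence as $\al\uparrow1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Theorem \ref{thm:inf} gives the upper bound. To approach it, fix $\eps\in(0,y)$.
We first find finite Blaschke products $U$ and $\psi$ such that
\begin{equation}\label{eq:Upsi}
\|U\|^2_{\cD_\al}=x,\qquad\|\psi\|^2_{\cD_\al}<\eps,\qquad
\psi\text{ is the radical of }U .
\end{equation}
If $x=0$, take $U=\psi=1$. Suppose $x>0$, and let $k$ be an integer with
$k^\al>x$. The continuous function $a\mapsto\|b_a^k\|^2_{\cD_\al}$ equals $k^\al$
at $a=0$. It tends to $0$ as $a\to1$, by \eqref{eq:sub} and \eqref{eq:br}. So it
takes the value $x$ at some $a_k\in(0,1)$.

We claim that $a_k\to1$. Otherwise $|b_{a_k}|^{2k}\to0$ pointwise along a
subsequence, and Fatou's lemma in \eqref{eq:inner} gives $x\ge\nu(\D)=\infty$.
Hence $U=b_{a_k}^k$ and $\psi=b_{a_k}$ satisfy \eqref{eq:Upsi} when $k$ is large.
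These two products are now fixed.

Next let $M$ be an integer with $M^\al>y$. Note that
$\|f(z^M)\|^2_{\cD_\al}=M^\al\|f\|^2_{\cD_\al}$. By \eqref{eq:sub} and
\eqref{eq:br}, the continuous function $r\mapsto\|\psi(z)b_r(z^M)\|^2_{\cD_\al}$
is greater than $y$ at $r=0$ and smaller than $y$ near $r=1$. Choose $r_M\in(0,1)$
at which it equals $y$, and put $\eta_M(z)=b_{r_M}(z^M)$. The zeros of $\eta_M$
are simple, and \eqref{eq:sub} gives
$$y-\eps\le\|\eta_M\|^2_{\cD_\al}=M^\al\|b_{r_M}\|^2_{\cD_\al}\le y .$$
Since $\|b_r\|_{\cD_\al}\ge1-r^2$, it follows that $r_M\to1$ as $M\to\infty$.
Therefore $|\eta_M|\to1$ pointwise on $\D$. In particular, $\eta_M$ and $\psi$
have no common zero for large $M$.

For such $M$, apply Theorem \ref{thm:real} to $U$ and $B=U\psi^n\eta_M^n$. We
obtain a system, analytic on $\clos\D$ and with pairwise disjoint zero sets in
$\D$, for which $W=U$, $\BB=B$ and $\cB=\psi\eta_M$. Thus $\mu=1$, $\la_\al^2=x$
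and $\|\cB\|^2_{\cD_\al}=y$. By \eqref{eq:inner},
$$\|\BB\|^2_{\cD_\al}\ge\|U\eta_M^n\|^2_{\cD_\al}
=x+\|\eta_M^n\|^2_{\cD_\al}-\int_\D(1-|U|^2)(1-|\eta_M|^{2n})\,d\nu .$$
The last integral tends to $0$ by dominated convergence. By Proposition
\ref{prop:power},
$$\frac{\|\eta_M^n\|^2_{\cD_\al}}{\|\eta_M\|^2_{\cD_\al}}
=\frac{\|b_{r_M}^n\|^2_{\cD_\al}}{\|b_{r_M}\|^2_{\cD_\al}}\to C_n(\al).$$
So the supremum is at least $x+C_n(\al)(y-\eps)$, and $\eps$ was arbitrary.
\end{proof}

\noindent\textbf{Remark.} The factor $\mu$ can also be removed from the main
result of \cite{D4}. That paper considers norms of the form
$$\mathcal N(f)=\sup_{z\in\D}\frac{\{\Psi(|f|,z)-|f(z)|^p\}^{1/p}}{k(z)},
\qquad p\ge1,$$
where $k>0$, the quantity $\Psi(|f|,z)\ge|f(z)|^p$ depends on $f$ only through its
boundary modulus, and $\Psi(1,z)=1$. It proves that
$\mathcal N(\BB)\le\mathcal N(W)\|1/W\|_\infty+\mu n^{1/p}\mathcal N(\cB)$.
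Inequality \eqref{eq:point} remains true with $\Psi(|W|,\cdot)$ in place of
$\mathcal P(|W|^2)$ and with exponent $p$ in place of $2$. Also,
$1-|\BB|^p\le1-|B_W|^p+n(1-|\cB|^p)$ by \eqref{eq:divides}. Together these give
$$\mathcal N(\BB)^p\le\mathcal N(W)^p\|1/W\|^p_\infty+n\,\mathcal N(\cB)^p .$$

\section{Smoother spaces}

For $\al>1$, the estimate $\|\BB\|^2_{\cD_\al}\le\la_\al^2+n\|\cB\|^2_{\cD_\al}$
fails, as one sees by taking $n\ge2$, $W=1$ and $\BB=z^n$. Up to $\al=2$, it is
enough to change the exponent.

\begin{thm}\label{thm:mink}
Let $1\le\al\le2$. Every admissible system satisfies
\begin{equation}\label{eq:mink}
\|\BB\|_{\cD_\al}^{2/\al}\le\|B_W\|_{\cD_\al}^{2/\al}+n\|\cB\|_{\cD_\al}^{2/\al}.
\end{equation}
If $W\in\cD_\al$ and $1/W\in L^\infty(\T)$, then $\|B_W\|_{\cD_\al}\le2\la_\al$.
\end{thm}

Equality holds in \eqref{eq:mink} for the systems with $W=z^k$ and $\BB=z^{k+n}$,
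$k\ge0$, so neither coefficient on the right can be lowered. We do not claim that
the factor $2$ in the last assertion is optimal.

\begin{lem}\label{lem:mink}
If $1\le\al\le2$ and $\theta_1$, $\theta_2$ are finite Blaschke products, then
$$\|\theta_1\theta_2\|_{\cD_\al}^{2/\al}
\le\|\theta_1\|_{\cD_\al}^{2/\al}+\|\theta_2\|_{\cD_\al}^{2/\al}.$$
\end{lem}

\begin{proof}
We may assume that neither product is constant and, by continuity, that $1<\al<2$.
For a finite Blaschke product $\theta$ and $t>0$, put
$$L_\theta(t)=\int_\T|\theta(e^{-t/2}\ze)|^2d\omega(\ze)
=\sum_{k\ge0}|\widehat\theta(k)|^2e^{-kt}.$$
We claim that, for $0<p<1$,
\begin{equation}\label{eq:3lines}
J:=\int_\T|\theta(e^{-t/2}\ze)|^{2/p}d\omega(\ze)\le L_\theta(t/p).
\end{equation}
This is Thorin's interpolation argument. Write $g(\ze)=\theta(e^{-t/2}\ze)$ and
$$H(w)=\int_{\{g\ne0\}}\theta\big(e^{-wt/(2p)}\ze\big)\,\overline{g(\ze)}\,
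|g(\ze)|^{(2-w)/p-1}\,d\omega(\ze).$$
The function $H$ is bounded and continuous on the strip $0\le\re w\le1$ and is
analytic inside it. We have $H(p)=J$, and $|H|\le J$ on the line $\re w=0$. On the
line $\re w=1$, the Cauchy--Schwarz inequality gives
$|H|\le(JL_\theta(t/p))^{1/2}$. The three lines theorem yields
$J\le J^{1-p}(JL_\theta(t/p))^{p/2}$, which proves \eqref{eq:3lines}.

Let $q=1-p$. Young's inequality
$|\theta_1\theta_2|^2\le p|\theta_1|^{2/p}+q|\theta_2|^{2/q}$ and
\eqref{eq:3lines} give
$$L_{\theta_1\theta_2}(t)\le pL_{\theta_1}(t/p)+qL_{\theta_2}(t/q).$$
Since $N_\D(\theta_1\theta_2)=N_\D(\theta_1)+N_\D(\theta_2)$, the same inequality
holds for the functions
$$K_\theta(t):=L_\theta(t)-1+tN_\D(\theta)
=\sum_{k\ge0}|\widehat\theta(k)|^2(e^{-kt}-1+kt).$$
Now $\int_0^\infty K_\theta(t)\,t^{-1-\al}dt=\Gamma(-\al)\|\theta\|^2_{\cD_\al}$,
and $\Gamma(-\al)>0$. Integrating in $t$, we arrive at
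$$\|\theta_1\theta_2\|^2_{\cD_\al}
\le p^{1-\al}\|\theta_1\|^2_{\cD_\al}+q^{1-\al}\|\theta_2\|^2_{\cD_\al}.$$
It remains to take $p=s_1/(s_1+s_2)$, where $s_i=\|\theta_i\|_{\cD_\al}^{2/\al}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mink}]
We use the well-known inequality
\begin{equation}\label{eq:fprop}
\|f\|_{\cD_\al}\le\|f\theta\|_{\cD_\al}\qquad(f\in H^2,\ \theta\text{ inner});
\end{equation}
compare \cite{H}. To check it, note that the first $M$ Taylor coefficients of
$f\theta$ are those of $\theta\sum_{k<M}\widehat f(k)z^k$. Hence
$\sum_{k<M}|\widehat{f\theta}(k)|^2\le\sum_{k<M}|\widehat f(k)|^2$. The full sums
are equal, so the sums over $k\ge M$ satisfy the opposite inequality. Multiply it
by $M^\al-(M-1)^\al$ and add over $M\ge1$.

If the right-hand side of \eqref{eq:mink} is finite, then $B_W$ and $\cB$ lie in
$\cD_1$ and so are finite products. Then \eqref{eq:mink} follows from
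\eqref{eq:divides}, \eqref{eq:fprop} and Lemma \ref{lem:mink}.

For the last assertion, normalize $W$ so that $\|1/W\|_\infty=1$, and write $W=IO$
as before. Since
$$O(\xi)\big(I(\xi)-I(\ze)\big)=W(\xi)-W(\ze)-I(\ze)\big(O(\xi)-O(\ze)\big),$$
we have $|I(\xi)-I(\ze)|\le|W(\xi)-W(\ze)|+|O(\xi)-O(\ze)|$ for almost all
$\xi,\ze\in\T$. If $\al<2$ and $f\in H^2$, Parseval's identity shows that
$\|f\|^2_{\cD_\al}$ is a fixed multiple of
$$\int_0^\infty\!\!\int_\T|f(e^{is}\ze)-f(\ze)|^2\,d\omega(\ze)\,\frac{ds}{s^{1+\al}} .$$
Minkowski's inequality and \eqref{eq:fprop} now give
$$\|B_W\|_{\cD_\al}\le\|I\|_{\cD_\al}\le\|W\|_{\cD_\al}+\|O\|_{\cD_\al}
\le2\|W\|_{\cD_\al}.$$
The case $\al=2$ follows by letting $\al\uparrow2$.
\end{proof}

\noindent\textbf{Example 2.} Inequality \eqref{eq:mink} is false for $2<\al<3$.
Take $n=2$, and use Theorem \ref{thm:real} to get a system with $W=1$, $\BB=b_r^2$
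and $\cB=b_r$. For $k\ge1$,
$$\widehat{b_r^2}(k)=(1-r^2)r^{k-2}\big((k-1)(1-r^2)-2r^2\big).$$
Passing from sums to integrals in the variable $s=k(1-r^2)$, we get
$$\lim_{r\to1}\frac{\|\BB\|^2_{\cD_\al}}{\|\cB\|^2_{\cD_\al}}
=\frac1{\Gamma(1+\al)}\int_0^\infty s^\al(s-2)^2e^{-s}\,ds=\al^2-\al+2 ,$$
whereas \eqref{eq:mink} would bound this ratio by $2^\al$. The difference
$\al^2-\al+2-2^\al$ vanishes at $\al=1,2,3$, and nowhere else because its third
derivative is negative. It is positive at $\al=5/2$, and hence on all of $(2,3)$.

\end{document}
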